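# Sharp dispersion for the Kronig–Penney model and an arithmetic condition on time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Schrödinger operator $H$ with a periodic array of delta interactions, we determine $\|e^{-itH}\|_{L^{p'}\to L^p}$ up to constants, for every $t\ne0$ and every $2\le p\le\infty$, with no spectral cutoff. For $p=\infty$ the answer contains a Brjuno-type sum built from the continued fraction of $\pi t/2$. The norm is of order $t^{-1/3}$ for all large times outside a set of finite measure, but it is infinite on a dense set of times.

## 1. Introduction

Fix $V\in\mathbb R\setminus\{0\}$ and let
$$H=-\frac{d^2}{dx^2}+V\sum_{j\in\mathbb Z}\delta(x-j)\quad\text{on }L^2(\mathbb R),$$
with form domain $H^1(\mathbb R)$. Let $P_n$ be the spectral projection onto the $n$-th band. We write
$$\langle t\rangle=1+|t|,\qquad w(t)=|t|^{-1/2}+|t|^{-1/3},\qquad e(z)=e^{2\pi iz}.$$
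Implicit constants may depend on $V$, and on the Lebesgue exponent when there is one.

### Known results

Kaminaga and Mine [KM] proved that, for sufficiently large $n$,
$$\|P_ne^{-itH}\|_{1\to\infty}\lesssim\langle t\rangle^{-1/2}+n^{-1/9}\langle t\rangle^{-1/3}.\tag{1.1}$$
This is not summable in $n$, and they left open whether the whole propagator obeys a dispersive estimate. To my knowledge, (1.1) is the best previous result for this model.

For smooth periodic potentials the whole propagator is $O(w(t))$ from $L^1$ to $L^\infty$. This is due to Firsova [Fi] for finitely many bands and to Cuccagna [Cu] for infinitely many. In that setting the gaps shrink rapidly, whereas here their widths tend to $2|V|$. Duboscq, Durand-Simonnet and Le Coz [DDL] treat infinitely many delta interactions, but with summable couplings. Discrete periodic and limit-periodic operators, which have no high-energy regime, are treated in [DFY, BDFY].

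### New results

For irrational $\alpha$ with continued fraction convergents $p_j/q_j$, $q_0=1$, put
$$\mathcal B(\alpha)=\sum_{j\ge0}\frac{\log q_{j+1}}{\sqrt{q_j}}\in[\log2,\infty].$$
For rational $\alpha$ put $\mathcal B(\alpha)=\infty$.

**Theorem 1.** For every $t\neq0$,
$$\|e^{-itH}\|_{1\to\infty}\asymp|t|^{-1/2}+|t|^{-1/3}+\langle t\rangle^{-1/2}\,\mathcal B(\pi|t|/2).$$
In particular, $e^{-itH}$ is bounded from $L^1$ to $L^\infty$ if and only if $\mathcal B(\pi|t|/2)<\infty$.

This settles the question of [KM]. It follows from a uniform formula for the kernel. With the Bessel functions $J_0,J_1$, set
$$\Theta_n(t,x,y)=-\frac{V}{2\pi n}e^{-it(\pi^2n^2+V)}\Big[J_1(Vt)\cos n\pi(x-y)+iJ_0(Vt)\cos n\pi(x+y)\Big].$$

**Theorem 2.** For $t>0$, the kernel $U_t$ of $e^{-itH}$ satisfies, for almost every $(x,y)$,
$$U_t(x,y)=\sum_{n>|x-y|/(2t)}\Theta_n(t,x,y)+O(w(t)).$$
The series converges in $L^2_{\rm loc}(\mathbb R^2)$, and the implicit constant depends only on $V$.

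Next, the bound known for one high band holds for a whole dyadic block of bands, and at all energies.

**Theorem 3.** For all $1\le N\le N'\le2N$ and $t\ne0$,
$$\|(P_N+\dots+P_{N'})e^{-itH}\|_{1\to\infty}\lesssim|t|^{-1/2}+N^{-1/9}|t|^{-1/3}.$$

The arithmetic obstruction occurs only at $p=\infty$.

**Theorem 4.** For $2\le p<\infty$ and every $t\ne0$, we have $\|e^{-itH}\|_{p'\to p}\asymp w(t)^{1-2/p}$.

**Corollary 5.**

1. We have $\|e^{-itH}\|_{1\to\infty}\asymp t^{-1/3}$ for all $t\ge1$ outside a set of finite Lebesgue measure, and also for all integers $t\ge1$.
2. The set of $t>0$ for which this norm is infinite does not depend on $V$. It contains all positive rational multiples of $1/\pi$, and is a dense $G_\delta$ of Hausdorff dimension zero.

By complex conjugation we may assume $t>0$ throughout. We repeatedly use van der Corput's lemma [St, Ch. VIII]. If $f$ is real and $|f^{(j)}|\ge\lambda$ on an interval, with $f'$ monotone when $j=1$, then
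$$\Big|\int e^{if}b\Big|\lesssim_j\lambda^{-1/j}\Big(\sup|b|+\int|b'|\Big).\tag{1.2}$$

## 2. Band functions and Bloch waves

### Floquet theory

We recall standard facts; see [AGHH, III.2.3] and [KM, §2]. Let
$$\Delta(\lambda)=\cos\sqrt\lambda+V\frac{\sin\sqrt\lambda}{2\sqrt\lambda}.$$
The spectrum is $\Delta^{-1}([-1,1])\subset\mathbb R$. It consists of disjoint compact bands $\Sigma_1<\Sigma_2<\cdots$, each mapped diffeomorphically onto $[-1,1]$ by $\Delta$. Moreover $\Sigma_1\subset(-\infty,\pi^2]$, and $\Sigma_n\subset[(n-1)^2\pi^2,n^2\pi^2]$ for $n\ge2$.

For $\kappa\in((n-1)\pi,n\pi)$, define $E(\kappa)\in\Sigma_n$ by $\Delta(E(\kappa))=\cos\kappa$. Let $e^{i\kappa x}u_\kappa(x)$ be the corresponding Bloch wave, with $u_\kappa$ periodic and normalized in $L^2(0,1)$. Put
$$a(\kappa)=a(\kappa;x,y)=u_\kappa(x)\overline{u_\kappa(y)}.$$
All gaps are open, so all fibre eigenvalues are simple. Hence $E$ and $a$ extend smoothly to each closed interval $[(n-1)\pi,n\pi]$, uniformly in $x,y$. We have $E'>0$ in the interior, and $E'=0\ne E''$ at the endpoints.

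For a bounded interval $I\subset[0,\infty)$, let $\Pi_I$ be the spectral projection onto $E(I)$. The kernel of $e^{-itH}\Pi_I$ is $\frac1{2\pi}(K_I(x,y)+K_I(y,x))$, where
$$K_I(x,y)=\int_Ie^{-it\Phi}a\,d\kappa,\qquad\Phi(\kappa)=E(\kappa)-2\xi\kappa,\qquad\xi=\frac{x-y}{2t}.$$

### Bounded energies

The nondegeneracy used in the next lemma is known for regular potentials [Ko, Cu] and for discrete operators [DFY]. We include a proof for $H$.

**Lemma 6.** If $I\subset[0,R]$, then $|K_I|\lesssim_R\min(1,t^{-1/3})$.

*Proof.* By compactness and (1.2), it suffices to show that $E''$ and $E'''$ have no common zero in the interior of a band.

For $\operatorname{Im}z>0$, write the root of $m^2-2\Delta(z)m+1=0$ with $|m|<1$ as $e^{i\Omega(z)}$, with $\Omega$ analytic. Then $\operatorname{Im}\Omega>0$. This imaginary part extends continuously to $\mathbb R$, with a boundary value $\Gamma\ge0$ that vanishes exactly on the spectrum. By the Herglotz representation, $\Omega$ continues analytically across the interior of each band, and there
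$$\Omega'''(\lambda)=\frac6\pi\int\frac{\Gamma(s)}{(s-\lambda)^4}\,ds>0.$$
Since $\cos\Omega=\Delta$, the function $\Omega(E(\kappa))$ is affine. Thus
$$\Omega'''(E')^3+3\Omega''E'E''+\Omega'E'''=0,$$
which excludes $E''=E'''=0$. ∎

### A uniform normal form near the gaps

Call $Z_n=[n\pi-\frac\pi2,n\pi+\frac\pi2]$ the $n$-th *zone*. For $\kappa=n\pi+\tau\in Z_n$ with $\tau\ne0$, put
$$\varepsilon=\frac V{2\pi n},\qquad r=\operatorname{sgn}(\tau)\sqrt{\tau^2+\varepsilon^2},\qquad\beta=\frac{\varepsilon}{r+\tau}=\frac{r-\tau}{\varepsilon}.$$
Then $|r|\asymp|\tau|+1/n$ and $|\beta|\le1$. The next lemma is the classical two-wave approximation, with errors controlled on the entire zone.

**Lemma 7.** There is $n_0$ such that, for $n\ge n_0$,
$$E=\kappa^2+V+V\beta+R_1,\qquad a=a_0+R_2,\qquad a_0=\frac{(1+\beta e(-nx))(1+\beta e(ny))}{1+\beta^2}.$$
For $0\le j\le3$, uniformly in $x,y$,
$$|\partial_\tau^jR_1|+|\partial_\tau^jR_2|\lesssim n^{-1}|r|^{-j},\qquad|\partial_\tau^j\beta|\lesssim n^{-1}|r|^{-1-j}.$$

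*Proof.* Treat $\varepsilon$ as a continuous variable, and write $\tau=r\cos\varphi$, $\varepsilon=r\sin\varphi$ with $|\varphi|<\pi/2$. Then $\beta=\tan(\varphi/2)$. For large $n$, the points $(r,\varphi)$ lie in an arbitrarily small neighbourhood of the compact cross
$$X=\{r=0,\ |\varphi|\le\pi/2\}\cup\{\varphi=0,\ |r|\le\pi/2\}.$$
Let $\mathcal O$ denote any function of $(r,\varphi)$ analytic near $X$. If such a function vanishes on both arms of $X$, it has the form $\varepsilon\mathcal O$.

*The energy.* Put $k=n\pi+h$ and $\eta=V/(2k)=\varepsilon/(1+2\varepsilon h/V)$. The equation $\Delta(k^2)=\cos\kappa$ reads
$$\cos h+\eta\sin h-\cos\tau=0.\tag{2.1}$$
Substitute $h=rs$ and divide by $r^2$. The resulting function is analytic in $(s,r,\varphi)$. It equals $\frac12(1-(s-\sin\varphi)^2)$ at $r=0$, and $r^{-2}(\cos rs-\cos r)$ at $\varphi=0$. So $s=1+\sin\varphi$ is a simple root at every point of $X$. The implicit function theorem gives a root $s=1+\sin\varphi+\varepsilon\mathcal O$ near $X$.

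For this root, $(h-\tau)/\varepsilon-1-\beta=r\mathcal O$. This function also vanishes at $\varphi=0$, because (2.1) gives $\partial_\varepsilon h|_{\varepsilon=0}=1$ for fixed $\tau\neq0$. Hence
$$h-\tau=\varepsilon(1+\beta)+\varepsilon^2\mathcal O.\tag{2.2}$$
By (2.1), $h\ne0$ when $\tau\ne0$. By (2.2), $h$ has the sign of $\tau$ at $\tau=\pm\pi/2$, and hence throughout the zone. So $k$ and $\kappa$ lie in the same component of $\mathbb R\setminus\pi\mathbb Z$, which shows that $k^2=E(\kappa)$. Therefore
$$E-\kappa^2=(h-\tau)(V/\varepsilon+h+\tau)=V(1+\beta)+\varepsilon\mathcal O.$$

*The Bloch wave.* On $[0,1]$ write it as $\psi=c_+e^{ikx}+c_-e^{-ikx}$. The conditions $\psi(1)=e^{i\kappa}\psi(0)$ and $\psi'(0)-e^{-i\kappa}\psi'(1)=V\psi(0)$ imply
$$c_+(e^{i(h-\tau)}-1)=i\eta(c_++c_-).$$
So we may take $c_+=1$, and (2.2) gives $c_-=\beta+\varepsilon\mathcal O$. Since $h+\tau=r\mathcal O$ and $r\beta=\varepsilon/(1+\cos\varphi)$,
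$$e^{-i\kappa x}\psi(x)=e^{i(h-\tau)x}+c_-e^{-i(h+\tau)x}e(-nx)=(1+\varepsilon\mathcal O)+(\beta+\varepsilon\mathcal O)e(-nx).$$
Here the functions $\mathcal O$ also depend analytically on $x\in[0,1]$. Moreover
$$\int_0^1|\psi|^2=1+|c_-|^2+2\operatorname{Re}\Big(\overline{c_-}\,\frac{e^{2ih}-1}{2ik}\Big)=1+\beta^2+\varepsilon\mathcal O.$$

Thus $R_1$ and $R_2$ are finite sums of terms $\varepsilon\mathcal O$, multiplied by unimodular factors independent of $\tau$. Also $\beta=\varepsilon r^{-1}\mathcal O$. At fixed $\varepsilon$ we have $\partial_\tau=\cos\varphi\,\partial_r-r^{-1}\sin\varphi\,\partial_\varphi$, which gives the derivative bounds. ∎

Put $\mu=V\varepsilon=V^2/(2\pi n)$. Since $\beta''=\varepsilon r^{-3}$, Lemma 7 gives
$$|a-1|+|E-\kappa^2-V|\lesssim\frac1{n|r|},\qquad|a'|+|E'-2\kappa|\lesssim\frac1{nr^2},\tag{2.3}$$
$$E''=2+\mu r^{-3}(1+O(|r|)),\qquad E'''=-3\mu\tau r^{-5}+O(\mu|r|^{-3}).\tag{2.4}$$
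In particular, the supremum and total variation of $a$ on each half of $Z_n$ are bounded uniformly in $n,x,y$.

## 3. Comparison with the free flow

For $n\ge n_0$, define
$$G_n(x,y)=K_{Z_n}(x,y)-\int_{Z_n}e^{-it(\kappa^2+V-2\xi\kappa)}d\kappa.$$
If $I$ is a union of consecutive zones, then (1.2), applied to the free integral, gives
$$K_I=\sum_{Z_n\subset I}G_n+O(t^{-1/2}).\tag{3.1}$$
Put
$$T=t+t^{-1}\ge2,\qquad M=1+|\xi|,\qquad d_n=|n\pi-\xi|.$$

**Lemma 8.** Let $n,N\ge n_0$.

(a) If $t\le1$, then $\sum_{N\le n\le2N}|G_n|\lesssim\log T$.

(b) If $d_n\ge\pi$, then $|G_n|\lesssim T/d_n$.

(c) If $n\ge M$, then $\frac1{2\pi}(G_n(x,y)+G_n(y,x))=\Theta_n+O(TM^{1/3}n^{-4/3})$.

*Proof.* With $b=ae^{-it(E-\kappa^2-V)}-1$, we have
$$G_n=e^{-it(\pi^2n^2+V)}e^{in\pi(x-y)}\int_{-\pi/2}^{\pi/2}e^{-it(\tau^2+2(n\pi-\xi)\tau)}\,b\,d\tau.$$
By (2.3), $|b|\lesssim\langle t\rangle/(n|r|)$ and $|b'|\lesssim\langle t\rangle/(nr^2)$. Let $0\le\delta\le\pi/2$. The region $|\tau|\le\delta$ contributes $O(\langle t\rangle n^{-1}\log(1+n\delta))$. If $d_n\ge\pi$, then by (1.2) with $j=1$, the region $|\tau|>\delta$ contributes
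$$O\Big(\frac{\langle t\rangle}{t\,d_n(1+n\delta)}\Big).\tag{3.2}$$
Taking $\delta=0$ proves (b).

For (a), take $\delta=1/(td_n)$ if $td_n\ge\pi$, and $\delta=\pi/2$ otherwise. In both cases
$$|G_n|\lesssim\frac1n\log\Big(2+\frac n{t(1+d_n)}\Big).$$
Now use $\sum_{m=0}^{N}\log(2+N/(1+m))\lesssim N$.

For (c), note that $d_n\ge\max(\pi,n)$. Put $P=(n/M)^{1/3}$ and $\delta=P/(2\pi n)$. Then (3.2) is $O(T/(nP))$. On $|\tau|\le\delta$, substitute $\rho=2\pi n\tau$ and write $\omega=\operatorname{sgn}(\rho)\sqrt{\rho^2+V^2}$. Then
$$V\beta=\omega-\rho,\qquad\frac{2\beta}{1+\beta^2}=\frac V\omega.$$
Lemma 7 gives $b=b_0+O(\langle t\rangle/n)$, where $b_0=a_0e^{-it(\omega-\rho)}-1$ is bounded. Also
$$t(\tau^2+2(n\pi-\xi)\tau)=t\rho+O(tMP/n).$$
Since $MP^2/n=1/P$, we obtain
$$2\pi n\,e^{it(\pi^2n^2+V)}G_n=e^{in\pi(x-y)}\int_{-P}^P(a_0e^{-it\omega}-e^{-it\rho})\,d\rho+O(T/P).\tag{3.3}$$
We have $|b_0|\lesssim\langle t\rangle/|\rho|$ and $|\partial_\rho b_0|\lesssim\langle t\rangle/\rho^2$. By (1.2), we may therefore replace the integral by the improper integral over $\mathbb R$, with the same error.

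Next,
$$e^{in\pi(x-y)}a_0=\frac{e^{in\pi(x-y)}+\beta^2e^{-in\pi(x-y)}+2\beta\cos n\pi(x+y)}{1+\beta^2}.$$
Add to (3.3) the same identity with $x$ and $y$ interchanged. The main term becomes
$$2\cos n\pi(x-y)\int_{\mathbb R}(e^{-it\omega}-e^{-it\rho})\,d\rho+2\cos n\pi(x+y)\int_{\mathbb R}\frac V\omega e^{-it\omega}\,d\rho.\tag{3.4}$$
The Mehler–Sonine formula $J_0(z)=\frac2\pi\int_0^\infty\sin(z\cosh s)\,ds$, valid for $z>0$, gives
$$\int_0^\infty\frac{\sin t\omega}{\omega}\,d\rho=\frac\pi2J_0(Vt).$$
So the second integral in (3.4) is $-i\pi VJ_0(Vt)$. Now subtract $\int_0^\infty\rho^{-1}\sin t\rho\,d\rho=\pi/2$ and differentiate in $t$. This is legitimate, since the differentiated integral converges locally uniformly for $t>0$ by the tail estimate just used. It shows that the first integral in (3.4) is $-\pi VJ_1(Vt)$. This proves (c). ∎

## 4. Dyadic blocks: proof of Theorem 3

Theorem 3 is the case $I=[(N-1)\pi,N'\pi]$ of the following estimate.

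**Proposition 9.** If $N\ge1$ is an integer and $I\subset[(N-1)\pi,2N\pi]$ is an interval, then
$$|K_I|\lesssim t^{-1/2}+N^{-1/9}t^{-1/3}.$$

*Proof.* By Lemma 6 we may assume that $N$ is large. The interval $I$ consists of consecutive full zones and at most two partial zones. For $t\le1$, the partial zones contribute $O(1)$, and the claim follows from (3.1) and Lemma 8(a). Let $t\ge1$.

*Step 1: one zone.* By (2.4), for large $n$ we have $|E''|\ge1$ wherever $|r|\le\frac12\mu^{1/3}$ or $|r|\ge2\mu^{1/3}$. In between, $|\tau|\asymp|r|\asymp n^{-1/3}$ and $|E'''|\gtrsim n^{1/3}$. By (1.2), the claimed bound holds for any subinterval of a single zone.

Apply this to the partial zones, and to the at most two zones with $d_n<\pi$. What remains is at most two runs of consecutive zones with $N\le n\le2N$ and $d_n\ge\pi$. We show that they contribute $O(t^{-1/2})$.

*Step 2: the cores.* For these $n$, put
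$$D_n=\min(d_n,N),\qquad\delta_n=\Lambda N^{-2/5}D_n^{-3/5}.$$
The constant $\Lambda\ge1$ is fixed in Step 3, and $N$ is taken large in terms of $\Lambda$. We have
$$N^{-1}\le\delta_n\le\Lambda N^{-2/5},\qquad\frac1{N\delta_n^2}\le\Lambda^{-2}d_n.\tag{4.1}$$
Comparison with $\sum_{m\le N}m^{-s}$ gives
$$\sum_nN^{s-1}D_n^{-s}\lesssim_s1\qquad(0<s<1).\tag{4.2}$$
On the *core* $|\tau|\le\delta_n$, (2.4) and (4.1) give $|E''|\gtrsim N^{-1}\delta_n^{-3}$. Apply (1.2) to each half of each core. By (4.2), the total contribution is at most a constant times
$$t^{-1/2}\sum_n(N\delta_n^3)^{1/2}\lesssim t^{-1/2}\sum_nN^{-1/10}D_n^{-9/10}\lesssim t^{-1/2}.$$

*Step 3: outside the cores.* On the rest of $Z_n$, (2.3) gives $\Phi'=2(\kappa-\xi)+O(N^{-1}\delta_n^{-2})$. By (4.1), we can fix $\Lambda$ so that $|\Phi'|\ge d_n/2$ there. Put $A=a/\Phi'$ and integrate by parts:
$$\int e^{-it\Phi}a=\frac it\big[Ae^{-it\Phi}\big]-\frac it\int A'e^{-it\Phi}.$$
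Set
$$\sigma_n=\frac1{Nd_n\delta_n}+\frac1{d_n^2}+\frac1{Nd_n^2\delta_n^2}\lesssim N^{-3/5}D_n^{-2/5}+d_n^{-2}+N^{-1/5}D_n^{-4/5}.$$
By (4.2), $\sum_n\sigma_n\lesssim1$. From (2.3) and (2.4),
$$\int_{\delta_n\le|\tau|\le\pi/2}|A'|\lesssim\sigma_n,\qquad A(n\pi\pm\delta_n)=\frac1{2(n\pi-\xi)}+O(\sigma_n).$$
So the integral terms sum to $O(1/t)$. The boundary terms at the junctions of adjacent zones cancel, and those at the ends of the runs are $O(1/t)$.

We estimate the two boundary terms at the ends of a core together. By (2.3) and (4.1),
$$|\Phi(n\pi+\delta_n)-\Phi(n\pi-\delta_n)|\lesssim d_n\delta_n+\frac1{N\delta_n}\lesssim d_n\delta_n.$$
Since $|e^{is}-e^{is'}|\le2|s-s'|^{1/2}$, the pair contributes at most a constant times
$$\frac{\sigma_n}t+\frac{(td_n\delta_n)^{1/2}}{td_n}\lesssim\frac{\sigma_n}t+t^{-1/2}N^{-1/5}D_n^{-4/5}.$$
By (4.2), these sum to $O(t^{-1/2})$. ∎

## 5. The kernel: proof of Theorem 2

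We use the standard estimate
$$|J_0(Vt)|+|J_1(Vt)|\asymp\langle t\rangle^{-1/2}.\tag{5.1}$$
It follows from the large-argument asymptotics and the absence of common zeros.

Let $I=[0,(L+\frac12)\pi]$, with $L\ge n_0$ an integer. We claim that, uniformly in $L,t,x,y$,
$$\frac1{2\pi}\big(K_I(x,y)+K_I(y,x)\big)=\sum_{|\xi|<n\le L}\Theta_n+O(w(t)).\tag{5.2}$$
Lemma 6 handles $[0,(n_0-\frac12)\pi]$. Divide the zones with $n_0\le n\le L$ into three ranges. The ranges do not change when $x$ and $y$ are interchanged.

*Range $n\le MT^{-6}$.* If it is nonempty, then $M\ge64$ and $d_n\ge M/2$. By (3.1) and Lemma 8(b), it contributes $O(t^{-1/2}+T^{-5})$.

*Range $MT^{-6}<n\le MT^6$.* It meets $O(\log T)$ dyadic intervals. For $t\ge1$, Proposition 9 bounds its contribution by a constant times
$$t^{-1/2}\log T+t^{-1/3}\sum_{m\ge0}2^{-m/9}\lesssim t^{-1/3}.$$
For $t\le1$, (3.1) and Lemma 8(a) give $O(t^{-1/2}+\log^2T)=O(t^{-1/2})$.

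*Range $n>MT^6$.* By (3.1) and Lemma 8(c), it contributes the corresponding sum of the $\Theta_n$, with error
$$O\Big(t^{-1/2}+TM^{1/3}\sum_{n>MT^6}n^{-4/3}\Big)=O(t^{-1/2}+T^{-1}).$$

The remaining terms on the right of (5.2) have $M/2\le n\le\max(n_0,MT^6)$. By (5.1), their sum is $O(\langle t\rangle^{-1/2}\log T)=O(w(t))$. This proves (5.2).

Let $L\to\infty$. The left side of (5.2) tends to $U_t$ in distributions. On a compact set, the restriction $n>|\xi|$ affects only finitely many terms. The other terms form two Fourier series, in $x-y$ and $x+y$, with square-summable coefficients. So the sum converges in $L^2_{\rm loc}$, and the uniform bound on the remainder passes to the limit. ∎

## 6. A quadratic Fourier series

Constants in this section are absolute. Define the mean-zero function
$$F_\alpha(u)=\sum_{n\ne0}\frac{e(\alpha n^2+nu)}{|n|}\in L^2(\mathbb R/\mathbb Z).$$

**Proposition 10.** We have $\|F_\alpha\|_\infty\asymp\mathcal B(\alpha)$. Moreover, all partial sums over ranges $m\le|n|\le m'$ are $O(\mathcal B(\alpha))$.

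Upper bounds of this type are known; see Rivoal–Seuret [RS] and also [BO, §3]. Chamizo, Córdoba and Ubis [CCU] characterized convergence at $u=0$ by a series of Gauss sums, in which cancellation can occur. Formula (6.3) below is a version of their expansion with a linear term. For the lower bound we choose $u$ so that the Gauss sums at all scales point in roughly the same direction.

### Poisson summation

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\chi_1(s)=\chi(s)-\chi(2s)$. For $N=1,2,4,\dots$, let
$$f_N(u)=\sum_{n\neq0}\frac{\chi_1(n/N)}{|n|}e(\alpha n^2+nu),\qquad\Psi(X,Y)=\int\frac{\chi_1(s)}{|s|}e(Xs^2+Ys)\,ds.$$
For dyadic $L$, the sum $\sum_{N\le L}f_N$ is the convolution of $F_\alpha$ with $\sum_n\chi(n/L)e(nu)$. This kernel has bounded $L^1$ norm, so
$$\sup_{L,u}\Big|\sum_{N\le L}f_N(u)\Big|\lesssim\|F_\alpha\|_\infty.\tag{6.1}$$
We also have
$$\Psi(X,Y)=2\log2+O(|X|+|Y|),\qquad|\Psi(X,Y)|\lesssim\langle X\rangle^{-1/2}\big(1+|Y|/\langle X\rangle\big)^{-2}.$$
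The last bound follows from (1.2) when $|Y|\le8\langle X\rangle$, and from two integrations by parts otherwise.

Write $\alpha=p/q+\theta$ with $p,q$ coprime. Poisson summation in residue classes modulo $q$ gives
$$f_N(u)=\sum_{v\in q^{-1}\mathbb Z}\gamma(v)\,\Psi(\theta N^2,N(u-v)),\qquad\gamma(v)=\frac1q\sum_{l\bmod q}e\Big(\frac pql^2+vl\Big).\tag{6.2}$$
For odd $q$, the Gauss sums satisfy $|\gamma(v)|^2=1/q$. For even $q$, the values of $|\gamma(v)|^2$ at consecutive $v$ are alternately $0$ and $2/q$.

If $\alpha=p/q$, choose $v$ with $\gamma(v)\ne0$. Then $f_N(v)\to(2\log2)\gamma(v)$, so $\|F_\alpha\|_\infty=\infty$ by (6.1).

From now on $\alpha$ is irrational. Let $\gamma_j$ be the Gauss sum attached to $p_j/q_j$, and put
$$Q_j=\sqrt{q_jq_{j+1}},\qquad\ell_j=\log\frac{q_{j+1}}{q_j},\qquad S_j=\sum_{q_j\le N<q_{j+1}}f_N.$$
Since $q_{j+2}\ge2q_j$, we have
$$Q_{j+1}\ge\sqrt2\,Q_j,\qquad\sum_jq_j^{-1/2}\lesssim1,\qquad\mathcal B(\alpha)=\sum_jq_j^{-1/2}\ell_j+O(1).$$

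For $q_j\le N<q_{j+1}$, use (6.2) with $p/q=p_j/q_j$, so that $\frac12Q_j^{-2}\le|\theta|\le Q_j^{-2}$. The points $N(u-v)$ have spacing $N/q_j\ge\frac12\langle\theta N^2\rangle$. Hence
$$\|f_N\|_\infty\lesssim q_j^{-1/2}\min(1,Q_j/N),\qquad\sum_{q_j\le N<q_{j+1}}\|f_N\|_\infty\lesssim q_j^{-1/2}(1+\ell_j).$$
Every partial sum over $m\le|n|\le m'$ differs by $O(1)$ from a sum of consecutive $f_N$. This proves the upper bounds in Proposition 10.

Next, for any fixed $R\ge1$,
$$S_j(u)=\gamma_j(v)\,\ell_j+O_R(q_j^{-1/2})\qquad\text{if }v\in q_j^{-1}\mathbb Z,\ |u-v|\le R/Q_j.\tag{6.3}$$
If $R/Q_j>1/(2q_j)$, then $\ell_j=O_R(1)$ and this follows from the upper bound. Otherwise, the terms with $N>Q_j$ sum to $O(q_j^{-1/2})$, and for $q_j\le N\le Q_j$ formula (6.2) gives
$$f_N(u)=(2\log2)\gamma_j(v)+O_R\Big(q_j^{-1/2}\big(N/Q_j+q_j^2/N^2\big)\Big).$$
There are $\ell_j/(2\log2)+O(1)$ such dyadic $N$. Summing proves (6.3).

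### Aligning the Gauss sums

**Lemma 11.** There are constants $C_1,C_2\ge1$ with the following property. Suppose that $q_{i+1}\ge C_1q_i$, $j>i$, $|z|=1$ and $u\in\mathbb R$. Then some $v\in q_j^{-1}\mathbb Z$ satisfies
$$|v-u|\le C_2/Q_i,\qquad\operatorname{Re}(z\gamma_j(v))\ge\tfrac14q_j^{-1/2}.$$

*Proof.* Choose $v_0\in q_j^{-1}\mathbb Z$ with $|v_0-u|\le1/q_j\le1/Q_i$ and $|\gamma_j(v_0)|\ge q_j^{-1/2}$. Put
$$\zeta=q_i\frac{p_j}{q_j}-p_i\in q_j^{-1}\mathbb Z,\qquad\vartheta=q_i\zeta.$$
The fraction $p_j/q_j$ lies between $p_{i+1}/q_{i+1}$ and $(p_i+p_{i+1})/(q_i+q_{i+1})$, endpoints included. Hence $1/(2q_{i+1})\le|\zeta|\le1/q_{i+1}$, and $|\vartheta|\le1/C_1$.

Replacing $l$ by $l+mq_i$ in the sum defining $\gamma_j(v_0)$ gives
$$\gamma_j(v_0+2m\zeta)=\gamma_j(v_0)\,e(-\vartheta m^2-q_iv_0m)\qquad(m\in\mathbb Z).$$
Consider the unimodular numbers
$$z_m=\frac{z\,\gamma_j(v_0+2m\zeta)}{|\gamma_j(v_0)|},\qquad1\le m\le W:=\lceil C_0|\vartheta|^{-1/2}\rceil.$$
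The second derivative test for exponential sums [GK, Theorem 2.2] states that, uniformly in real $\nu$ and $\vartheta\neq0$,
$$\Big|\sum_{m=1}^We(\vartheta m^2+\nu m)\Big|\lesssim W|\vartheta|^{1/2}+|\vartheta|^{-1/2}.$$
So the averages of $z_m$ and of $z_m^2$ are $O(C_1^{-1/2}+C_0^{-1})$. Fix $C_0,C_1$ so that both have modulus at most $1/10$. Then
$$(\operatorname{Re}z_m+1)(\operatorname{Re}z_m-\tfrac14)=\tfrac14+\tfrac12\operatorname{Re}(z_m^2)+\tfrac34\operatorname{Re}z_m$$
has average at least $1/8$. Hence $\operatorname{Re}z_m>1/4$ for some $m$. Take $v=v_0+2m\zeta$, and note that $W|\zeta|\lesssim1/Q_i$. ∎

*Proof of the lower bound in Proposition 10.* Fix $J$, and let $j_1<\dots<j_s$ be the indices $j<J$ with $q_{j+1}\ge C_1q_j$. For the other indices, $\ell_j=O(1)$ and $S_j=O(q_j^{-1/2})$. If $s=0$, the inequality displayed below holds for any $u$ and $z=1$.

Otherwise, choose $v_1\in q_{j_1}^{-1}\mathbb Z$ and $|z|=1$ with $z\gamma_{j_1}(v_1)\ge q_{j_1}^{-1/2}$. Lemma 11 successively provides $v_k\in q_{j_k}^{-1}\mathbb Z$, for $2\le k\le s$, with
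$$|v_k-v_{k-1}|\le C_2/Q_{j_{k-1}},\qquad\operatorname{Re}(z\gamma_{j_k}(v_k))\ge\tfrac14q_{j_k}^{-1/2}.$$
Put $u=v_s$. The geometric growth of $Q_j$ gives $|u-v_k|\le4C_2/Q_{j_k}$ for every $k$. By (6.3),
$$\operatorname{Re}\Big(z\sum_{j<J}S_j(u)\Big)\ge\frac14\sum_{j<J}q_j^{-1/2}\ell_j-O(1).$$
Apply (6.1) and let $J\to\infty$. This gives $\mathcal B(\alpha)\lesssim1+\|F_\alpha\|_\infty$. Finally, $\|F_\alpha\|_\infty\ge\|F_\alpha\|_2\ge1$. ∎

## 7. The norm estimates

**Lemma 12.** For $2\le p\le\infty$ and $t>0$, we have $\|e^{-itH}\|_{p'\to p}\gtrsim w(t)^{1-2/p}$.

*Proof.* Fix a nonzero real $\eta\in C_c^\infty(-1,1)$. In each time regime we find a length $\ell\asymp1/w(t)$ and functions $f,g$ with
$$\|f\|_{p'},\ \|g\|_{p'}\lesssim\ell^{1/p'},\qquad|\langle e^{-itH}f,g\rangle|\gtrsim\ell.$$
This gives the lower bound $\ell^{-(1-2/p)}$.

For small $t$, take $\ell=C\sqrt t\le1$ and $f=g=\eta(\cdot/\ell)$. The spectral theorem gives
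$$|\langle(e^{-itH}-1)f,f\rangle|\le t\,\big\||H|^{1/2}f\big\|_2^2\lesssim t\|f\|_{H^1}^2\lesssim C^{-2}\|f\|_2^2,$$
which suffices when $C$ is large.

For the remaining $t$, take $\ell=C\langle t\rangle^{1/3}$. By Rolle's theorem, $E''(\kappa_0)=0$ for some $\kappa_0\in(0,\pi)$. Choose $u_\kappa$ smooth in $\kappa$ near $\kappa_0$, and set
$$f_s(x)=\ell\int\eta(\ell(\kappa-\kappa_0))\,e^{i\kappa(x-s)}u_\kappa(x)\,d\kappa.$$
Integration by parts gives $|f_s(x)|\lesssim(1+|x-s|/\ell)^{-2}$. For $s=tE'(\kappa_0)$, the Plancherel formula for Bloch waves gives
$$|\langle e^{-itH}f_0,f_s\rangle|=2\pi\ell^2\Big|\int\eta(\ell(\kappa-\kappa_0))^2e^{-it(E(\kappa)-E'(\kappa_0)\kappa)}d\kappa\Big|.$$
On the support, the phase varies by $O(t\ell^{-3})=O(C^{-3})$. So this expression is $\gtrsim\ell$ when $C$ is large. ∎

### Proof of Theorem 1

Put $\alpha=\pi t/2$, so that $e^{-it\pi^2n^2}=e(-\alpha n^2)$. The operator norm equals $\|U_t\|_{L^\infty(\mathbb R^2)}$. The upper bound follows from Theorem 2, (5.1) and the bound on partial sums in Proposition 10.

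For the lower bound, restrict to $|x-y|\le1$. The terms $\Theta_n$ omitted in Theorem 2 then have $n\le1/(2t)$, and their sum is $O(w(t))$. In the independent variables $u=(x-y)/2\in[-\frac12,\frac12]$ and $u'=(x+y)/2$, we get
$$U_t=-\frac{Ve^{-iVt}}{4\pi}\Big[J_1(Vt)\overline{F_\alpha(u)}+iJ_0(Vt)\overline{F_\alpha(u')}\Big]+O(w(t)).$$
Since $F_\alpha$ has mean zero, averaging over a period in either variable isolates the other term. By (5.1) and Proposition 10,
$$\langle t\rangle^{-1/2}\mathcal B(\alpha)\lesssim\|U_t\|_\infty+w(t).$$
Lemma 12 gives $w(t)\lesssim\|U_t\|_\infty$, which completes the proof. ∎

### Proof of Theorem 4

The lower bound is Lemma 12. For the upper bound we use Littlewood–Paley theory for $H$, which requires a Gaussian heat kernel bound.

Let $g_s(x)=(4\pi s)^{-1/2}e^{-x^2/(4s)}$. We have
$$g_{s-\sigma}(x-j)g_\sigma(j-y)=g_s(x-y)\,g_{\sigma(s-\sigma)/s}(j-z),$$
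with $z$ independent of $j$. Also $\sum_jg_\sigma(j-z)\le1+(4\pi\sigma)^{-1/2}$. Therefore
$$\int_0^s\sum_jg_{s-\sigma}(x-j)g_\sigma(j-y)\,d\sigma\le\nu(s)\,g_s(x-y),\qquad\nu(s)=s+\tfrac12\sqrt{\pi s}.$$
The $m$-th term of the Duhamel series for $e^{-sH}$ is thus bounded by $(|V|\nu(s))^mg_s(x-y)$. Hence $|e^{-sH}(x,y)|\le2g_s(x-y)$ for small $s$. By the semigroup property, for large $c$ the operator $\mathcal L=H+c\ge1$ satisfies this bound for all $s>0$.

Under this bound, the spectral multiplier theorem [DOS, Theorem 3.1] gives
$$\|F(\mathcal L)\|_{q\to q}\lesssim_q\max_{0\le j\le2}\sup_{\lambda>0}|\lambda^jF^{(j)}(\lambda)|\qquad(1<q<\infty).$$
Choose a real $\eta\in C_c^\infty(\frac12,2)$ with $\sum_{m\ge0}\eta(2^{-m}\lambda)^2=1$ for $\lambda\ge1$, and put $\eta_m=\eta(2^{-m}\mathcal L)$. Apply the multiplier theorem to $\sum\pm\eta_m$. Minkowski's and Khintchine's inequalities then give, since $1<p'\le2$,
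$$\sum_m\|\eta_mf\|_{p'}^2\le\Big\|\Big(\sum_m|\eta_mf|^2\Big)^{1/2}\Big\|_{p'}^2\lesssim\|f\|_{p'}^2.$$

Since $E(\kappa)=\kappa^2+O(1)$, we have $\eta_m=\Pi_{I_m}\eta_m$ for an interval $I_m$ that splits into $O(1)$ intervals allowed in Proposition 9. Interpolation with the $L^2$ bound gives $\|e^{-itH}\Pi_{I_m}\|_{p'\to p}\lesssim w(t)^{1-2/p}$. Hence, for $f,g\in L^2\cap L^{p'}$,
$$|\langle e^{-itH}f,g\rangle|\le\sum_m|\langle e^{-itH}\Pi_{I_m}\eta_mf,\eta_mg\rangle|\lesssim w(t)^{1-2/p}\|f\|_{p'}\|g\|_{p'}.\qquad∎$$

### Proof of Corollary 5

Suppose that $s\ge1$, $0<\delta\le1$, and $\operatorname{dist}(q\alpha,\mathbb Z)\ge\delta q^{-s}$ for all $q\ge1$. Then $q_{j+1}\le q_j^s/\delta$, so
$$\mathcal B(\alpha)\lesssim s+\log(1/\delta).\tag{7.1}$$

For $t\in[m,m+1]$ and $\alpha=\pi t/2$, take $s=2$ and $\delta=\exp(-m^{1/6})$. The hypothesis fails on a set of $t$ of measure $O(\delta)$, and these measures are summable in $m$. For all other $t$, (7.1) gives $t^{-1/2}\mathcal B(\pi t/2)\lesssim t^{-1/3}$.

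For integer $t$, use Mahler's inequality $|\pi-p/q|>q^{-42}$ for $q\ge2$ [Ma]. It gives $\operatorname{dist}(q\pi t/2,\mathbb Z)\gtrsim(qt)^{-41}$, and hence $\mathcal B(\pi t/2)\lesssim\log(2t)$. Part 1 now follows from Theorem 1.

By (7.1), $\mathcal B$ can be infinite only at rationals and Liouville numbers, which form a set of Hausdorff dimension zero. The operator norm is a supremum of continuous functions $t\mapsto|\langle e^{-itH}f,g\rangle|$, so the set where it is infinite is a $G_\delta$. By Theorem 1, this set does not depend on $V$ and contains every $t>0$ with $\pi t\in\mathbb Q$. This proves part 2. ∎
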